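# Automorphisms of quantum function algebras and a first-order form of the Launois–Lenagan theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $q$ not be a root of unity. We determine the automorphism groups of $\mathcal O_q(G)$, for every simply connected simple group $G$, and of $\mathcal O_q(GL_n)$. We also show that an endomorphism of $\mathcal O_q(M_n)$ that is surjective to first order along the diagonal matrices is a torus automorphism, possibly composed with transposition. The main tool is a volume argument for the tropicalisation of an endomorphism, which does not require the endomorphism to be invertible.

## 1. Introduction

Throughout, $k$ is any field, $q\in k^\times$ is not a root of unity, and homomorphisms are unital and $k$-linear.

Let $R=\mathcal O_q(M_n)$, $n\ge2$, with generators $Y_{ij}$ and the conventions of [LL3], so that $Y_{11}Y_{12}=qY_{12}Y_{11}$. Let $\Delta$ be the quantum determinant, $\tau$ the transposition, and $\mathcal H$ the group of automorphisms $Y_{ij}\mapsto r_is_jY_{ij}$ with $r_i,s_j\in k^\times$.

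### Previous results

The equality $\operatorname{Aut}R=\mathcal H\rtimes\langle\tau\rangle$ is due to Alev and Chamarie [AC] for $n=2$, to Launois and Lenagan [LL3] for $n=3$, and to Yakimov [Y2] for all $n$. Goodearl and Yakimov [GY2] gave a second proof, and Jin [Ji] recently treated multiparameter quantum matrices. The proofs for general $n$ rest on Yakimov's rigidity theorem for quantum tori [Y1], which needs finiteness of both an automorphism and its inverse.

For $\mathcal O_q(GL_n)$ and $\mathcal O_q(SL_n)$, the derivations were computed in [LL2]. At roots of unity, Wu and Yakimov [WY] classified the automorphisms of $\mathcal O_q(G)$ that fix the Frobenius centre, outside types $F_4$ and $E_8$. To our knowledge, the full automorphism groups of $\mathcal O_q(G)$ in rank at least two, and of $\mathcal O_q(GL_n)$ for $n\geq 3$, have not been determined before.

### New results

Let $J$ be the ideal of $R$ generated by the $Y_{ij}$ with $i\neq j$.

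**Theorem A.** *If $\varphi$ is an endomorphism of $R$ with $\varphi(R)+J^2=R$, then $\varphi\in\mathcal H\rtimes\langle\tau\rangle$.*

This contains the theorems of [LL3] and [Y2], and assumes neither injectivity nor surjectivity. Example 6.1 shows that $J^2$ cannot be replaced by $J$, or by any power of the augmentation ideal, even when $\varphi$ is injective.

Now let $G$ be simple and simply connected of rank $r$, and let $A=\mathcal O_q(G)$. Let $I$ be the kernel of restriction to the maximal torus. The torus $H\cong(k^\times)^{2r}$, the group $\Gamma$ of Dynkin diagram automorphisms and a transposition $\tau$ all act on $A$ (see §2.1).

**Theorem B.** *We have $\operatorname{Aut}\mathcal O_q(G)=H\rtimes(\Gamma\times\langle\tau\rangle)$. Moreover, every endomorphism $\varphi$ of $A$ with $\varphi(A)+I^2=A$ belongs to this group.*

Let $\kappa$ be the endomorphism of $R$ sending $Y_{ij}$ to the quantum minor that omits row $n+1-i$ and column $n+1-j$ (see §6). Put $\Theta=\{1,\tau,\kappa,\tau\kappa\}$ if $n\ge3$, and $\Theta=\{1,\tau\}$ if $n=2$. For $\vartheta\in\Theta$, let $|\vartheta|\in\{1,n-1\}$ be the degree of $\vartheta(Y_{ij})$.

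**Theorem C.** *The automorphisms of $\mathcal O_q(GL_n)=R[\Delta^{-1}]$ are exactly the maps*
$$Y_{ij}\mapsto r_is_j\,\Delta^{u_i+v_j}\,\vartheta(Y_{ij}),$$
*where $\vartheta\in\Theta$, $r_i,s_j\in k^\times$, $u_i,v_j\in\mathbb Z$ and $|\vartheta|+\sum_i(u_i+v_i)=\pm1$.*

Sections 3–5 prove Theorem B, and Section 6 deduces Theorems A and C. The idea of reducing to a unipotent map comes from [LL3], and that of studying supports in a quantum torus from [Y1, Y2, GY2]. We do not use the rigidity theorem of [Y1].

## 2. Preliminaries

### 2.1 The algebra $A$

Let $P\supset Q$ be the weight and root lattices, with fundamental weights $\omega_i$, simple roots $\alpha_i$ and Cartan matrix $(C_{ij})$. Short roots have squared length $2$, and $q_i=q^{(\alpha_i,\alpha_i)/2}$. Let $U=U_q(\mathfrak g)=U^-U^0U^+$ have the coproduct of [Ja]:
$$E_i\mapsto E_i\otimes1+K_i\otimes E_i,\qquad F_i\mapsto F_i\otimes K_i^{-1}+1\otimes F_i .$$

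The Hopf algebra $A\subset U^*$ is spanned by the coefficients $c_{\xi,v}(u)=\xi(uv)$ of finite-dimensional type 1 modules $V$. If $v\in V_\nu$ and $\xi\in(V_\mu)^*$, then $c_{\xi,v}$ has *weight* $(\mu,\nu)$. This grades $A$ by
$$\Lambda=\{(\mu,\nu)\in P\times P:\mu-\nu\in Q\},$$
so $H=\operatorname{Hom}(\Lambda,k^\times)$ acts on $A$. The antipode $S$ is an anti-automorphism of $A$ and changes weights by $(\mu,\nu)\mapsto(-\nu,-\mu)$.

The group $\Gamma$ acts on $U$, and hence on $A$, by permuting indices. The assignment $E_i\mapsto F_iK_i$, $F_i\mapsto K_i^{-1}E_i$, $K_i\mapsto K_i$ defines an involutive algebra anti-automorphism of $U$ that preserves the coproduct. Its dual is the automorphism $\tau$ of $A$. It commutes with $\Gamma$ and changes weights by $(\mu,\nu)\mapsto(\nu,\mu)$. Thus $\Gamma\times\langle\tau\rangle$ acts faithfully on $\Lambda$, and $H\rtimes(\Gamma\times\langle\tau\rangle)\subseteq\operatorname{Aut}A$.

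The ideal $I$ is the kernel of restriction to $U^0$. We use the following known facts.

**(K1)** $A$ is a noetherian domain, and every maximal ideal of $A$ contains $I$. See [Y3, §2.3 and Theorem 1.6], where $I$ is the ideal $I_{(1,1)}$.

**(K2)** The standard Hopf pairing of $U^{\le0}$ with $U^{\ge0}$ is nondegenerate on each $U^-_{-\beta}\times U^+_\beta$ [Ja, 6.12, 6.13, 8.30].

**(K3)** $U^+$ is an iterated Ore extension of $k$. Let $\ell$ be the number of positive roots. For each $i$ there are $Q$-homogeneous $y_1,\dots,y_\ell\in U^+$, with $y_1=E_i$, that have the following properties.

1. They commute up to integer powers of $q$. Their ordered Laurent monomials are linearly independent and span a subalgebra of $\operatorname{Frac}U^+$ containing $U^+$.
2. The only such monomial that is central and of degree $0\in Q$ is $1$.
3. Every nonzero graded completely prime ideal of $U^+$ contains some $y_l$ that commutes with every $E_j$ up to an integer power of $q$.

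This is the theory of CGL extensions, applied to a reduced word for the longest Weyl group element that begins with $i$. See [GY1, Theorems 4.3, 4.6, Corollary 4.8], [BG, II.6.4] and [LLR, Proposition 3.2].

### 2.2 The big cell

We recall a construction going back to De Concini and Lyubashenko [DL].

For $\lambda\in P$, let $\chi^\lambda$ be the character $K_i\mapsto q^{(\lambda,\alpha_i)}$ of $U^{\ge0}$ or $U^{\le0}$. Regard $N^+=\bigoplus_\gamma(U^+_\gamma)^*$ as a space of functionals on $U^{\geq0}$ by setting $\xi(K_iu)=\xi(u)$. Similarly, regard $N^-=\bigoplus_\beta(U^-_{-\beta})^*$ as a space of functionals on $U^{\le0}$ by setting $\eta(uK_i)=\eta(u)$.

By (K2), $N^+$ and $N^-$ are algebras isomorphic to $U^+$. Their generators $e_i\in N^+$ and $f_i\in N^-$ are dual to $E_i$ and $F_i$. The coproduct formulas give $\chi^\lambda u=q^{(\lambda,\beta)}u\chi^\lambda$ for $u\in N^\pm_\beta$.

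Put $t^\lambda=\chi^\lambda\otimes\chi^\lambda$ and
$$B=\bigoplus_{\lambda\in P}N^-\chi^\lambda\otimes\chi^\lambda N^+=\bigoplus_{\beta,\lambda,\gamma}N^-_\beta\,t^\lambda N^+_\gamma .$$
This is a skew Laurent extension of $N^-\otimes N^+$, so it is a noetherian domain. The summand $N^-_\beta t^\lambda N^+_\gamma$ has

- *fine degree* $(\beta,\lambda,\gamma)\in Q\times P\times Q$,
- *weight* $\operatorname{wt}=(\lambda-\beta,\lambda-\gamma)\in\Lambda$,
- *height* $\operatorname{ht}(\beta+\gamma)\in\mathbb N$.

Let $B_h$ be the part of height $h$. Let $B[\delta]$ be the sum of the summands with $\beta+\gamma=\delta$. Then
$$B[\delta]=\{u\in B: t^\lambda u=q^{(\lambda,\delta)}ut^\lambda\text{ for all }\lambda\in P\}.\tag{1}$$
We have $B_0=k[P]$, and the units of $B$ are the nonzero multiples of the $t^\lambda$.

Multiplication $U^{\le0}\otimes U^{\ge0}\to U$ is a surjective coalgebra map. Its dual sends $c_{\xi,v}$ to $\sum_lc_{\xi,v_l}\otimes c_{v_l^*,v}$, where $(v_l)$ is a weight basis. It therefore embeds $A$ in $B$, preserving weights, and $I=A\cap B_{\ge1}$.

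Let $v$ be a highest weight vector of $V(\omega_i)$. The four coefficients attached to $v$ and $F_iv$ are
$$a_i=t^{\omega_i},\qquad b_i=t^{\omega_i}e_i,\qquad c_i=f_it^{\omega_i},\qquad d_i=t^{\omega_i-\alpha_i}+f_it^{\omega_i}e_i .$$
Put $z_i=t^{2\omega_i-\alpha_i}\in A$. Then
$$a_ib_i=q_ib_ia_i,\quad a_ic_i=q_ic_ia_i,\quad b_ic_i=c_ib_i,\quad a_id_i=z_i+q_ib_ic_i,\tag{2}$$
and $b_ic_iz_i^{-1}=f_it^{\alpha_i}e_i$. The map $\tau$ fixes $a_i$ and interchanges the lines $kb_i$ and $kc_i$.

For $u\in B$ and $\lambda$ sufficiently dominant, $ut^\lambda$ and $t^\lambda u$ are linear combinations of words in the $a_i,b_i,c_i$. Hence $B$ is the Ore localisation of $A$ at the $a_i$.

The element $a_i^*=S(a_i)\in A$ has height-zero component $t^{-\omega_i}$. So $A/I=k[P]$. Since the $b_i,c_i$ form a $k[P]$-basis of $B_1$, we also have $A+B_{\ge2}=B$.

For a grading of a domain by $\mathbb R$, we write $\operatorname{top}(u)$ for the component of largest degree of $u\ne0$. This operation is multiplicative.

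## 3. Reduction to unipotent endomorphisms

Call an endomorphism $\varphi$ of $A$ *unipotent* if $\varphi(u)$ and $u$ have the same component of lowest height for every nonzero $u\in A$. Such a map is injective.

**Proposition 3.1.** *If $\varphi(A)+I^2=A$, then $g\varphi$ is unipotent for some $g\in H\rtimes(\Gamma\times\langle\tau\rangle)$.*

We first need a computation in rank one. Let $L$ be a field, let $p\in L^\times$ not be a root of unity, and let $z\in L^\times$. Let $\mathcal B=L[b,c][a^{\pm1}]$, where $ab=pba$ and $ac=pca$. It is bigraded by degree in $a$ and by *height*, the total degree in $b,c$.

Let $\mathcal A\subset\mathcal B$ be generated by $a,b,c$ and $d=a^{-1}(z+pbc)$. It is graded by degree in $a$, and its part of degree $-1$ is $dL[b,c]$.

**Lemma 3.2.** *Let $a',b',c',d'\in\mathcal A$ and $z'\in L^\times$ satisfy*
$$a'b'=pb'a',\quad a'c'=pc'a',\quad b'c'=c'b',\quad a'd'=z'+pb'c'.$$
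*Suppose that the height-zero part of $a'$ lies in $L^\times a$ and that those of $b',c'$ vanish. Suppose also that the height-one parts $b^{(1)},c^{(1)}$ of $b',c'$ form a left $L[a^{\pm1}]$-basis of the height-one part of $\mathcal B$. Then $\{Lb',Lc'\}=\{Lb,Lc\}$ and $b'c'/z'=bc/z$.*

*Proof.* The element $\zeta=cb^{-1}$ is central in $\operatorname{Frac}\mathcal B$. Write $b^{(1)}=g_1b$ and $c^{(1)}=g_2b$ with $g_1,g_2\in L[a^{\pm1}]+L[a^{\pm1}]\zeta$. Since $b^{(1)}$ and $c^{(1)}$ commute, $g_1/g_2$ is invariant under $a\mapsto p^{-1}a$. So it lies in $L(\zeta)$.

By the basis hypothesis, $g_1$ and $g_2$ generate the unit ideal of $L(\zeta)[a^{\pm1}]$. Being proportional, both are units. Hence
$$b^{(1)}=a^ml_1,\qquad c^{(1)}=a^ml_2$$
for some $m\in\mathbb Z$ and independent linear forms $l_1,l_2$ in $b,c$.

Grade $\mathcal B$ by $o=\deg_a-m\operatorname{ht}$. The part with $o=0$ is the commutative ring $C=L[a^mb,a^mc]$, and the part with $o=j$ is $a^jC$.

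We claim that $b',c'\in C$. Otherwise one of them has a bihomogeneous component with $o\neq0$, necessarily of height at least $2$. Choose $s\in\mathbb R$ of least absolute value such that some such component has degree $-1$ for the grading $s\cdot o-\operatorname{ht}$. For this grading, all components of $b'$ and $c'$ have degree at most $-1$. Thus $\operatorname{top}(a')\operatorname{top}(d')=z'$.

So $\operatorname{top}(a')$ is a unit. It therefore has height zero and lies in $L^\times a$. The top parts of the first two relations now force $\operatorname{top}(b')$ and $\operatorname{top}(c')$ to have height one. This contradicts the choice of $s$ and proves the claim.

Each nonzero component of $a'$ in $a^jC$ now gives $a^jb'=pb'a^j$ and $a^jc'=pc'a^j$. The component with $j=1$ is nonzero, so $b'=a^ml_1$ and $c'=a^ml_2$. No other $j$ can then occur. Thus $a'\in aC$, and so $d'\in a^{-1}C$.

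If $m\ne0$, the part of $d'$ of degree $-1$ in $a$ is a nonzero multiple of $a^{-1}$, which is not in $\mathcal A$. Hence $m=0$ and $d'\in dL[b,c]$. So $z+pbc$ divides $a'd'=z'+pl_1l_2$ in $L[b,c]$. This gives $l_1l_2=(z'/z)bc$. ∎

*Proof of Proposition 3.1.*

**Step 1: the leading term.** By (K1), and since $k$ is infinite and $A/I=k[P]$, the ideal $I$ is the intersection of the kernels of all homomorphisms $A\to k$. Hence $\varphi(I)\subseteq I$.

It follows that each $\varphi(a_i)$ is a unit modulo $I$, so it is invertible in $\widehat B=\prod_hB_h$. Thus $\varphi$ extends to $\widehat\varphi:B\to\widehat B$, and $\widehat\varphi(B_h)\subseteq\widehat B_{\ge h}$. For $u\in B_h$, let $\theta(u)$ be the height-$h$ component of $\widehat\varphi(u)$. This defines a height-preserving endomorphism $\theta$ of $B$.

By hypothesis, $\widehat\varphi$ induces a surjective endomorphism of $B/B_{\ge2}$. So $\theta$ is surjective on the noetherian ring $B_0$, hence bijective there. Consequently $\theta$ is surjective on $B_1$. Since $B$ is noetherian and generated by $B_0+B_1$, the map $\theta$ is an automorphism.

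In particular, $\theta$ sends the lowest component of $u\in A$ to that of $\varphi(u)$. So $\varphi\mapsto\theta$ respects composition, and it suffices to arrange that $\theta=\mathrm{id}$.

We have $\theta(t^\lambda)\in k^\times t^{\sigma\lambda}$ for some $\sigma\in GL(P)$. By (1), there is a permutation $\pi$ with
$$\theta(B[\alpha_i])=B[\alpha_{\pi i}],\qquad(\sigma\lambda,\alpha_{\pi i})=(\lambda,\alpha_i).$$
Since $(P,\alpha_i)=\frac12(\alpha_i,\alpha_i)\mathbb Z$, we get $q_{\pi i}=q_i$ and $\sigma\omega_i=\omega_{\pi i}$.

**Step 2: rank one.** Fix $i$ and put $j=\pi i$. The projection $\operatorname{pr}:B\to\bigoplus_{m\ge0}B[m\alpha_j]$ is an algebra map. The span of the $t^\lambda$ with $(\lambda,\alpha_j)=0$ is central in its target. Let $L$ be the fraction field of this span. The target then embeds in $\mathcal B$, with $(a,b,c,z,p)=(a_j,b_j,c_j,z_j,q_j)$.

We check that $\operatorname{pr}(A)\subseteq\mathcal A$. For $u\in A$, the element $\operatorname{pr}(u)$ depends only on the restriction of $u$ to $U_j=\langle U^0,E_j,F_j\rangle$. Finite-dimensional $U_j$-modules with weights in $P$ are semisimple. Each simple one is a summand of some $W^{\otimes m}\otimes k_\lambda$, where $W$ is two-dimensional of highest weight $\omega_j$ and $(\lambda,\alpha_j)=0$. The coefficients of $W$ and $k_\lambda$ correspond to $a_j,b_j,c_j,d_j$ and $t^\lambda$, as required.

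Let $a',b',c',d',z'$ be the images of $a_i,b_i,c_i,d_i,z_i$ under $\operatorname{pr}\circ\varphi$. The height-zero part of $z'$ is $\theta(z_i)\in L^\times$. The difference $z'-\theta(z_i)$ commutes with $a'$. If it were nonzero, its lowest component would have positive height and commute with $a$, which is impossible. So $z'=\theta(z_i)$.

By (2) and Step 1, Lemma 3.2 applies. Since $\theta(b_i),\theta(c_i)$ form a $k[P]$-basis of $B[\alpha_j]$, they are multiples of $b_j,c_j$, in some order, by units of $k[P]$. Thus there are $\mu_i,\nu_i\in P$ with
$$\theta(e_i)\in k^\times t^{\mu_i}\tilde e_i,\qquad\theta(f_i)\in k^\times t^{\nu_i}\tilde f_i,\qquad\{\tilde e_i,\tilde f_i\}=\{e_{\pi i},f_{\pi i}\}.$$
The lemma also gives
$$\theta(f_it^{\alpha_i}e_i)=f_{\pi i}t^{\alpha_{\pi i}}e_{\pi i}.\tag{3}$$

**Step 3: the Serre relations.** If $i,j$ are adjacent, then $e_i,e_j$ do not commute up to a scalar. So $\tilde e_i,\tilde e_j$ both lie in $N^+$ or both lie in $N^-$. The Dynkin diagram is connected. After composing with $\tau$ if necessary, we may therefore assume $\tilde e_i=e_{\pi i}$ for all $i$.

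For $i\neq j$, the words $e_i^se_je_i^{m-s}$, $0\le s\le m$, are linearly independent when $m\le-C_{ij}$. When $m=1-C_{ij}$ they satisfy exactly one relation up to scalar, and all its coefficients are nonzero. By (1),
$$\theta(e_i^se_je_i^{m-s})=\epsilon_m\,\eta^s\,t^{m\mu_i+\mu_j}\,e_{\pi i}^se_{\pi j}e_{\pi i}^{m-s},\qquad\eta=q^{(\mu_i,\alpha_{\pi j})-(\mu_j,\alpha_{\pi i})},$$
where $\epsilon_m\in k^\times$ is independent of $s$. Hence $C_{\pi i,\pi j}=C_{ij}$.

After composing with an element of $\Gamma$, we may assume $\pi=\mathrm{id}$, so that $\sigma=\mathrm{id}$. Uniqueness of the relation then gives $\eta=1$, that is, $(\mu_i,\alpha_j)=(\mu_j,\alpha_i)$.

On the other hand, (3) gives $\nu_i=-\mu_i$. The relations $e_if_j=f_je_i$ then give $(\mu_i,\alpha_j)=-(\mu_j,\alpha_i)$ for all $i,j$. So all $\mu_i$ and $\nu_i$ vanish.

Thus $\theta$ acts by a character of the fine grading group $Q\times P\times Q$. By (3), this character kills the elements $(\alpha_i,\alpha_i,\alpha_i)$, which generate the kernel of the weight map onto $\Lambda$. So $\theta$ is induced by an element of $H$. Composing with its inverse gives $\theta=\mathrm{id}$. ∎

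## 4. Unipotent endomorphisms preserve weights

**Proposition 4.1.** *A unipotent endomorphism $\varphi$ of $A$ preserves the $\Lambda$-grading.*

*Proof.* Let $\mathcal G$ be the set of all $a_i,a_i^*,b_i,c_i$. Each $g\in\mathcal G$ is homogeneous for weight. Let $g_0$ be its component of lowest height, so that $\varphi(g)=g_0+{}$terms of greater height.

Suppose that some $\varphi(g)$ has a component of weight different from $\operatorname{wt}g$. Choose an additive map $\rho:\Lambda\to\mathbb R$ that is larger on that weight than on $\operatorname{wt}g$. Put
$$s=\max\frac{\rho(\operatorname{wt}u)-\rho(\operatorname{wt}g)}{\operatorname{ht}u-\operatorname{ht}g_0}>0.$$
Here $g$ runs over $\mathcal G$, and $u$ over the nonzero (weight, height)-homogeneous components of $\varphi(g)-g_0$.

Grade $B$ by $\delta=\rho\circ\operatorname{wt}-s\operatorname{ht}$. Then $\bar g=\operatorname{top}\varphi(g)$ has degree $\delta(g_0)$, and it equals $g_0$ plus terms of greater height. By the choice of $s$, we have $\bar g\ne g_0$ for at least one $g$.

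Write $a_ia_i^*=1+v$. Then $v\in I$ has weight zero, so all its components have negative $\delta$-degree. For sufficiently dominant $\lambda$, the element $vt^\lambda$ is a combination of words in the $a_j,b_j,c_j$, each of degree less than $\delta(t^\lambda)$. The map $\varphi$ preserves the top degree of every word in these letters, including $t^\lambda$. Hence all components of $\varphi(v)$ have negative degree, and $\bar a_i\,\overline{a_i^*}=1$.

Units of $B$ have height zero, so $\bar a_i=t^{\omega_i}$ and $\overline{a_i^*}=t^{-\omega_i}$. Now apply $\varphi$ to $a_jb_i=q^{(\omega_j,\alpha_i)}b_ia_j$ and take top parts. By (1), $\bar b_i\in B[\alpha_i]$. So $\bar b_i$ has height one, and $\bar b_i=b_i$. Likewise $\bar c_i=c_i$. Thus $\bar g=g_0$ for all $g$, a contradiction.

So $\varphi$ preserves the weights of all words in the $a_i,b_i,c_i$. For homogeneous $u\in A$, apply this to $ut^\lambda$ with $\lambda$ sufficiently dominant, and cancel $\varphi(t^\lambda)$. ∎

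## 5. The volume argument

**Proposition 5.1.** *A unipotent endomorphism $\varphi$ of $A$ is the identity.*

Together with Proposition 3.1, this proves Theorem B. For the rest of this section, $\varphi$ is unipotent. It extends to $D=\operatorname{Frac}A=\operatorname{Frac}B$. Put $N=2\ell+r$.

### 5.1 Charts

A *chart* is a tuple $y=(y_1,\dots,y_N)$ of nonzero weight-homogeneous elements of $A$ with the following properties.

- The ordered Laurent monomials $y^m$, $m\in\mathbb Z^N$, satisfy $y^my^{m'}=q^{\Omega_y(m,m')}y^{m'}y^m$ for an integral skew form $\Omega_y$.
- These monomials are linearly independent, and their span $T_y\subset D$ contains $A$.
- If $y^m$ is central and has weight zero, then $m=0$.

Copy a family from (K3) into $N^\pm$, obtaining elements $y^\pm_l$. Take $\lambda$ so dominant that all $t^\lambda y_l^\pm$ lie in $A$. These elements, together with $a_1,\dots,a_r$, form a chart, which we call *standard*.

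Indeed, the first two properties follow from (K3)(1), and the torus contains $B$. For the third, a central monomial of fine degree $(\beta,\mu,\gamma)$ has $\beta+\gamma=0$. If it also has weight zero, then $\beta=\mu=\gamma=0$. Its factors in $\operatorname{Frac}N^\pm$ are then central of degree zero, and (K3)(2) applies.

If $y$ is a chart, so is $S(y)$. Hence, for each $i$, each of the elements
$$a_i,\quad a_i^*,\quad t^\lambda e_i,\quad t^\lambda f_i\qquad(\lambda\text{ sufficiently dominant})\tag{4}$$
belongs to some chart.

For $w\in\mathbb R^N$ put
$$\deg^y_w\Big(\sum_m\epsilon_my^m\Big)=\max\{\langle w,m\rangle:\epsilon_m\neq0\}.$$
This function is additive on products, so it extends to $D^\times$. For a fixed element it is continuous in $w$.

Fix a standard chart $x$, and write $T$, $\Omega$, $\deg_w$ for $T_x$, $\Omega_x$, $\deg_w^x$. Call $w$ *generic* if its coordinates are linearly independent over $\mathbb Q$. In that case every nonzero element of $T$ has a unique $w$-leading monomial.

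**Lemma 5.2.** *Let $y$ be a chart, let $\psi\in\{\mathrm{id},\varphi\}$, and let $w$ be generic. Let $M$ be the integer matrix whose $l$-th column is the $w$-leading exponent of $\psi(y_l)\in T$. Then*
$$\Omega(Mm,Mm')=\Omega_y(m,m'),\qquad\operatorname{wt}x^{Mm}=\operatorname{wt}y^m.$$
*Moreover, $M$ is nonsingular and $\deg_w\circ\,\psi=\deg^y_{M^{\mathsf T}w}$ on $D^\times$.*

*Proof.* The first identity follows by taking leading terms in the commutation relations. The second holds because $\psi$ preserves weights, by Proposition 4.1.

If $Mm=0$, these identities show that $y^m$ is central of weight zero, so $m=0$. The elements $\psi(y^m)$ therefore have pairwise distinct degrees $\langle w,Mm\rangle$. This gives the last formula on $T_y$, and hence on $D$. ∎

**Lemma 5.3.** *If $u$ belongs to some chart, then $\deg_w\varphi(u)\ge\deg_wu$ for all $w\in\mathbb R^N$.*

*Proof.* Let $u=y_l$ for a chart $y$. We may assume $\varphi(u)\ne u$. Define $w_0$ by $\langle w_0,m\rangle=-\operatorname{ht}x^m$. Unipotence says that
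$$\deg_{w_0}(\varphi(u)-u)<\deg_{w_0}u.$$
The same inequality holds for a nearby generic $w_1$. By Lemma 5.2 with $\psi=\mathrm{id}$, the function $\deg_{w_1}$ has the form $\deg^y_{w'}$. So the monomial $y_l$ does not occur in the $y$-expansion of $\varphi(u)-u$. It therefore occurs in that of $\varphi(u)$.

Hence $\deg^y_{w'}\varphi(u)\ge\deg^y_{w'}u$ for every $w'$. Lemma 5.2 now gives the assertion for generic $w$, and continuity gives it for all $w$. ∎

### 5.2 The tropical map

Define
$$\Phi:\mathbb R^N\to\mathbb R^N,\qquad\Phi(w)=\big(\deg_w\varphi(x_1),\dots,\deg_w\varphi(x_N)\big).$$
This map is continuous. It is linear on each maximal cone of the common refinement of the normal fans of the Newton polytopes of the $\varphi(x_l)$. On such a cone it is $w\mapsto M^{\mathsf T}w$, with $M$ as in Lemma 5.2 for $y=x$ and $\psi=\varphi$. By that lemma and continuity,
$$\deg_w\varphi(u)=\deg_{\Phi(w)}u\qquad(u\in D^\times,\ w\in\mathbb R^N).\tag{5}$$

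Let $\mathcal Z\subset\mathbb Z^N$ be the group of those $m$ for which $x^m$ commutes with every monomial of weight zero.

**Lemma 5.4.** *Each of these matrices $M$ fixes $\mathcal Z$ pointwise and has determinant $1$. The map $\Phi$ is surjective.*

*Proof.* Let $m\in\mathcal Z$ and $m'\in\mathbb Z^N$. Since $x^{m'-Mm'}$ has weight zero,
$$\Omega(Mm-m,Mm')=\Omega(m,m'-Mm')=0.$$
As $M$ is nonsingular, $x^{Mm-m}$ is central. It also has weight zero, so $Mm=m$.

In particular, $M$ is the identity on the radical of $\Omega$. It is symplectic on the quotient by the radical. Hence $\det M=1$.

Surjectivity follows by the classical degree argument for coherently oriented piecewise linear maps. The map $\Phi$ is positively homogeneous and vanishes only at $0$, so it is proper and has a Brouwer degree. At a point outside the images of the boundaries of the cones, this degree equals the number of preimages, because all the determinants are positive. Some such point lies in the image. So the degree is nonzero, and $\Phi$ is onto. ∎

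Let
$$\mathcal F=\{u\in T\setminus\{0\}:\ \deg_{\Phi(w)}u\ge\deg_wu\text{ for all }w\}.$$
By Lemma 5.3 and (5), $\mathcal F$ contains every member of every chart. By Lemma 5.4, it contains $x^m$ for every $m\in\mathcal Z$.

**Lemma 5.5.** *For each $w\ne0$ there is $u\in\mathcal F$ with $\deg_wu>0$.*

*Proof.* Suppose that $\deg_w\le0$ on $\mathcal F$, and in particular on the elements (4). The monomial $a_i^{-1}$ occurs in the $x$-expansion of $a_i^*$. So $\deg_wa_i\le0$ and $-\deg_wa_i\le0$. Thus $\deg_wt^\lambda=0$ for all $\lambda$. It follows that $\deg_we_i\le0$ and $\deg_wf_i\le0$.

Therefore $\deg_w\le0$ on $N^+$, and
$$\mathfrak p=\{u\in N^+:\deg_wu<0\}$$
is a completely prime ideal, with the convention $\deg_w0=-\infty$. It is graded, because distinct homogeneous components involve distinct monomials.

Suppose $\mathfrak p\ne0$. By (K3)(3), it contains some $y=y_l^+$ that $q$-commutes with every $e_j$. This element also commutes with $N^-$ and $q$-commutes with the $t^\lambda$. So there is an additive map $\varepsilon:Q\times P\times Q\to\mathbb Z$ such that $yu=q^{\varepsilon(\beta,\mu,\gamma)}uy$ for $u$ of fine degree $(\beta,\mu,\gamma)$.

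Monomials of weight zero have fine degree $(\beta,\beta,\beta)$. Choose an integer $s>0$ and $\lambda\in P$ with
$$s\,\varepsilon(\beta,\beta,\beta)+2(\lambda,\beta)=0\qquad\text{for all }\beta\in Q.$$
Then $y^st^\lambda$ is a scalar multiple of some $x^m$ with $m\in\mathcal Z$. Both $x^m$ and $x^{-m}$ lie in $\mathcal F$, so $\deg_wy=0$. This contradicts $y\in\mathfrak p$.

Hence $\mathfrak p=0$, and $\deg_wy_l^+=0$ for all $l$. The same argument applies to $N^-$. So every $x_l$ has degree zero, that is, $w=0$. ∎

*Proof of Proposition 5.1.* By Lemma 5.5 and compactness of the unit sphere, there is a finite set $\mathcal F_0\subset\mathcal F$ containing $x_1,\dots,x_N$ such that $\max_{u\in\mathcal F_0}\deg_wu>0$ for all $w\neq0$.

Fix $v\in\mathbb R^N$ and $\epsilon>0$, and put
$$\Pi=\{w:\ \deg_wu\le\deg_vu+\epsilon\text{ for all }u\in\mathcal F_0\}.$$
This is a compact convex set with $v$ in its interior. By the definition of $\mathcal F$, the closed set $\Pi'=\Phi^{-1}(\Pi)$ is contained in $\Pi$.

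By Lemma 5.4, $\Phi(\Pi')=\Pi$ and $\Phi$ does not increase volume. Hence $\operatorname{vol}\Pi'\ge\operatorname{vol}\Pi$. A closed subset of full measure in a convex body is the whole body, so $\Pi'=\Pi$.

In particular $\Phi(v)\in\Pi$. Taking $u=x_l$ gives $v_l\le\Phi(v)_l\le v_l+\epsilon$. As $v$ and $\epsilon$ were arbitrary, $\Phi=\mathrm{id}$.

So the Newton polytope of $\varphi(x_l)$ consists of the exponent of $x_l$ alone, and $\varphi(x_l)\in k^\times x_l$. Unipotence forces $\varphi(x_l)=x_l$. Since the $x_l$ generate $D$, we get $\varphi=\mathrm{id}$. ∎

## 6. Quantum matrices and quantum $GL_n$

We use the following standard facts [BG, PW].

- $R$ is a graded noetherian domain with centre $k[\Delta]$.
- $R/\Delta R$ is a domain. Consequently the units of $R[\Delta^{-1}]$ are the nonzero multiples of powers of $\Delta$.
- $R[\Delta^{-1}]$ has a bijective antipode, which sends $Y_{ij}$ to $(-q)^{i-j}\Delta^{-1}$ times the minor omitting row $j$ and column $i$.
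- $R/(\Delta-1)\cong\mathcal O_q(SL_n)$, with the $Y_{ij}$ as the coefficients of the vector representation.

Under the last isomorphism, $J$ maps into $I$. An element of $H$ acts by $Y_{ij}\mapsto h_{ij}Y_{ij}$ for a matrix $(h_{ij})$ of rank one.

Compose the antipode with the anti-automorphism $Y_{ij}\mapsto Y_{n+1-j,\,n+1-i}$, and rescale rows and columns by central units. This shows that $\kappa$ is an endomorphism of $R$ with $\kappa(\Delta)=\Delta^{n-1}$. It also shows that $\kappa$ induces an automorphism of $\mathcal O_q(SL_n)$, and that $\kappa(R)$ and $\Delta^{\pm1}$ generate $R[\Delta^{-1}]$.

On $\mathcal O_q(SL_n)$, matrix transposition moves weights but is trivial modulo $I$. For $n\ge3$, the map $\kappa$ acts nontrivially on $(A/I)^\times/k^\times=P$. So the elements of $\Theta$ lie in distinct cosets of $H$. By Theorem B they represent all the cosets.

**The common step.** Let $R'$ be $R$ or $R[\Delta^{-1}]$. Let $\varphi$ be an endomorphism of $R'$ such that $\varphi(R')+J^2R'=R'$ and $\varphi(\Delta)=p(\Delta)$ for a nonzero Laurent polynomial $p$. We claim that
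$$\varphi(Y_{ij})=h_{ij}\,\vartheta(Y_{ij}),\tag{6}$$
where $\vartheta\in\Theta$ and $(h_{ij})$ is a rank-one matrix of nonzero elements of $k[\Delta]$ or $k[\Delta^{\pm1}]$, respectively.

Let $L=k(X)$. For $\xi\in L^\times$ put $R_\xi=(L\otimes R)/(\Delta-\xi)$. Rescaling the first row identifies $R_\xi$ with $\mathcal O_q(SL_n)$ over $L$. The map $\varphi$ induces an $L$-algebra map $R_{p(X)}\to R_X$ that is surjective modulo $J^2$. Theorem B over $L$ gives (6) in $R_X$, with $(h_{ij})$ of rank one and $h_{ij}\in L^\times$.

Now $R_X=R\otimes_{k[\Delta]}k(\Delta)$ contains $R'$, with $X=\Delta$. Write $h_{ij}=u/v$ with $u,v\in k[\Delta]$ coprime. Bézout's identity gives $\vartheta(Y_{ij})\in vR'$. In a $\mathbb Z$-graded domain, the factors of a nonzero homogeneous element are homogeneous. So $v$ is a monomial in $\Delta$. If $R'=R$, then $v$ is constant, because $|\vartheta|<n$. This proves the claim.

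*Proof of Theorem A.* Let $\mathfrak m=R_{\ge1}\supset J$. The hypothesis gives $J=(\varphi(R)\cap J)+J^2$, so $J^s\subseteq\varphi(R)+J^{s+1}$ for all $s\ge1$. Hence $\varphi(R)+\mathfrak m^s=R$ for all $s$.

It follows that $[\varphi(\Delta),R]\subseteq\bigcap_s\mathfrak m^s=0$. So $\varphi(\Delta)\in k[\Delta]$.

Subtracting constants from the $\varphi(Y_{ij})$ gives generators of $\varphi(R)$ that lie in $\mathfrak m$. Therefore $\varphi$ maps $R_{\le s}$ onto $R/\mathfrak m^{s+1}$. These two spaces have the same dimension, so $\varphi$ is injective. In particular $\varphi(\Delta)\neq0$, and (6) holds.

Since $\varphi(R)+\mathfrak m^2=R$, we must have $\vartheta\in\{1,\tau\}$. On $R/J=k[Y_{11},\dots,Y_{nn}]$, the map $\varphi$ then induces
$$Y_{ii}\mapsto h_{ii}(Y_{11}\cdots Y_{nn})\,Y_{ii}.$$
This endomorphism is surjective, hence an automorphism. The images of the $Y_{ii}$ are therefore irreducible, so each polynomial $h_{ii}$ is constant. Finally, $h_{ij}h_{ji}=h_{ii}h_{jj}$ shows that every $h_{ij}$ is constant. ∎

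*Proof of Theorem C.* An automorphism $\varphi$ sends $\Delta$ to a unit, so (6) applies. It gives $\varphi(\Delta)=\big(\prod_ih_{ii}\big)\Delta^{|\vartheta|}$. Thus the $h_{ii}$ are units, and $h_{ij}h_{ji}=h_{ii}h_{jj}$ shows that all the $h_{ij}$ are units.

Since $(h_{ij})$ has rank one, $h_{ij}=r_is_j\Delta^{u_i+v_j}$. Then $\varphi(\Delta)\in k^\times\Delta^e$, where $e=|\vartheta|+\sum_i(u_i+v_i)$. Bijectivity on units forces $e=\pm1$.

Conversely, each listed formula defines an endomorphism of $R[\Delta^{-1}]$. Its image contains $\Delta^{\pm1}$ and all the $\vartheta(Y_{ij})$, so it is surjective. A surjective endomorphism of a noetherian ring is an automorphism. ∎

**Example 6.1 (sharpness of Theorem A).** Put $a=Y_{11}$. The algebra $R[a^{-1}]$ is generated by $a^{\pm1}$ together with $Y_{1j}$, $Y_{i1}$ and $Y_{ij}-qa^{-1}Y_{1j}Y_{i1}$ for $i,j\ge2$. It is therefore the direct sum of the eigenspaces $V_m=\{u:au=q^mua\}$, $m\ge0$.

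Fix $s\ge1$ and define
$$\varphi_s(u)=u\prod_{l=0}^{m-1}(1+q^{ls}a^s)\qquad(u\in V_m).$$
This is the familiar conjugation by a quantum dilogarithm. The formula shows directly that $\varphi_s$ is multiplicative and injective. It fixes $a$, and for $i,j\ge2$,
$$\varphi_s(Y_{1j})=Y_{1j}(1+a^s),\qquad\varphi_s(Y_{i1})=Y_{i1}(1+a^s),$$
$$\varphi_s(Y_{ij})=Y_{ij}+qa^{-1}Y_{1j}Y_{i1}\big((1+a^s)(1+q^sa^s)-1\big).$$

So $\varphi_s$ restricts to an injective endomorphism of $R$ that is the identity modulo $J\cap\mathfrak m^{s+1}$. It does not lie in $\mathcal H\rtimes\langle\tau\rangle$, so by Theorem A it is not surjective.
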